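\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\X}{\mathbb X}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Dop}{\mathcal D}
\newcommand{\Top}{\mathcal T}
\newcommand{\Sop}{\mathcal S}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathscr C}
\newcommand{\Id}{\mathbf 1}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\inner}[2]{\langle#1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
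\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\AU}{\textup{(U)}}
\newcommand{\AUw}{\textup{(U$_w$)}}
\newcommand{\ARw}{\textup{(R$_w$)}}
\newcommand{\ATw}{\textup{(T$_w$)}}
\newcommand{\ATone}{\textup{(T$_1$)}}
\newcommand{\ATinf}{\textup{(T$_\infty$)}}

\title{Critical Exponents and Sharpness for Marked Random Connection Models: Finite Triangles and Unbounded Degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caicedo and Dickson derived the mean-field exponents $\gamma=1$, $\beta=1$, $\delta=2$ for marked random connection models whose degree kernel is bounded and strongly irreducible, and whose critical triangle diagram is small. We obtain these exponents when the kernel is only uniformly integrable and the triangle, averaged over the marks, is only finite. If the triangle and the bubble are bounded over the marks, then sharpness and the three mean-field upper bounds hold with no assumption on the kernel. We also treat unbounded expected degrees. In particular, continuum scale-free percolation has a sharp phase transition whenever its weights have a finite second moment. Finally, we show that sharpness can fail in every dimension, both for models of bounded expected degree and for kernels with all moments finite. This determines exactly which mixed Lebesgue norms of the kernel force a sharp transition.
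\end{abstract}

\section{Introduction}

\paragraph{The Lattice Picture.}
Bernoulli percolation on $\mathbb Z^d$ has a sharp phase transition: the mean cluster size is finite throughout the subcritical phase \cite{Men,AB}. If the triangle diagram is finite at criticality, then the mean cluster size, the percolation probability and the critical cluster tail obey the same power laws as on a tree \cite{AN,BA}. Caicedo and Dickson \cite{CD} carried both facts over to random connection models with marks, at the price of three hypotheses that are absent on the lattice. This paper examines which of those hypotheses are needed.

\paragraph{The Marked Random Connection Model.}
Let $\Ecal$ be a Polish space of marks with a probability measure $\Pcal$, and put $\X=\Rd\times\Ecal$ and $\nu=\mathrm{Leb}\otimes\Pcal$. Let $\varphi\colon\X^2\to[0,1]$ be measurable, symmetric and translation invariant, so that $\varphi(x,y)=\varphi(\bar x-\bar y;a,b)$ for $x=(\bar x,a)$ and $y=(\bar y,b)$. The Marked Random Connection Model (MRCM) is the graph $\xi$ on a Poisson process $\eta$ of intensity $\lambda\nu$ in which each pair $x,y$ is joined independently with probability $\varphi(x,y)$. We write $\xi^{x_1,\dots,x_m}$ for $\xi$ with the points $x_1,\dots,x_m$ added and joined by the same rule. A formal construction is given in \cite{DH}.

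\paragraph{Percolation Quantities.}
Let $\C(x)$ be the vertex set of the component of $x$ in $\xi^x$. The two-point function $\tau_\lambda(x,y)$ is the probability that $x$ and $y$ are connected in $\xi^{x,y}$. With $o_a=(\bar0,a)$, the susceptibility and percolation functions are
\[
\chi_\lambda(a)=\E_\lambda|\C(o_a)|,\qquad \theta_\lambda(a)=\p_\lambda(|\C(o_a)|=\infty).
\]
Functions of the mark are also regarded as functions on $\X$. Their norms $\norm{\cdot}_p$ and inner product $\inner\cdot\cdot$ refer to $\Pcal$, and inequalities between them hold almost everywhere. Positive finite constants $c,C$ may depend on the model and may change between lines.

\paragraph{Critical Behaviour.}
For $p\in[1,\infty]$ set
\[
\lambda_c=\sup\{\lambda\ge0\colon\norm{\theta_\lambda}_1=0\},\qquad
\lambda_T^{(p)}=\inf\{\lambda\ge0\colon\norm{\chi_\lambda}_p=\infty\},\qquad \lambda_T=\lambda_T^{(1)}.
\]
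Then $\lambda_T^{(p)}\le\lambda_T\le\lambda_c$, and we call the transition \emph{sharp} if $\lambda_T=\lambda_c$.

\begin{definition}[Mean-Field Exponents]
Let $0<\lambda_c<\infty$ and $\pi_n(a)=\p_{\lambda_c}(|\C(o_a)|\ge n)$. The statements $\gamma=1$, $\beta=1$ and $\delta=2$ in $L^p$ mean, respectively, that
\begin{align}
c(\lambda_c-\lambda)^{-1}&\le\norm{\chi_\lambda}_p\le C(\lambda_c-\lambda)^{-1}&&\text{for }\lambda<\lambda_c,\label{gamma}\\
c(\lambda-\lambda_c)_+&\le\norm{\theta_\lambda}_p\le C(\lambda-\lambda_c)_+&&\text{for }\lambda\le2\lambda_c,\label{beta}\\
cn^{-1/2}&\le\norm{\pi_n}_p\le Cn^{-1/2}&&\text{for }n\ge1.\label{delta}
\end{align}
\end{definition}

\subsection{Results}

The \emph{degree kernel} is $D(a,b)=\int\varphi(\bar x;a,b)\,\dd\bar x$. Let $\Dop$ and $\Top_\lambda$ be the integral operators on $(\Ecal,\Pcal)$ with kernels $D(a,b)$ and $\int\tau_\lambda(o_a,(\bar y,b))\,\dd\bar y$, and let $D^{(k)}$ be the kernel of $\Dop^k$. We write $\norm D_{p,q}$ for the $L^q$-norm of $a\mapsto\norm{D(a,\cdot)}_p$. The hypotheses of \cite{CD} are
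\begin{gather*}
\text{(D.1)}\quad\norm D_{\infty,\infty}<\infty,\qquad\qquad
\text{(D.2)}\quad\esssup_a\sup_{k\ge1}\essinf_bD^{(k)}(a,b)>0,\\
\text{(T)}\quad\triangle_{\lambda_T}<C_\Delta,\quad\text{where}\quad
\triangle_\lambda=\lambda^2\esssup_{x,y}\int\tau_\lambda(x,u)\tau_\lambda(u,v)\tau_\lambda(v,y)\,\nu^{\otimes2}(\dd u,\dd v),
\end{gather*}
and $C_\Delta\le1$ is a constant depending on the model. We replace them by the following. A \emph{weight} is a measurable function $w\colon\Ecal\to[1,\infty)$ with $\norm w_2<\infty$.

\paragraph{Assumptions on the Edges.}
\begin{description}
\item[\AUw] \emph{Uniform integrability relative to $w$.} We have $\Dop w\le Cw$, and for some $k\ge1$,
\[
\lim_{L\to\infty}\esssup_{a}\frac1{w(a)}\int\big(D^{(k)}(a,b)-Lw(a)\big)_+w(b)\,\Pcal(\dd b)=0 .
\]
We write \AU{} for the case $w\equiv1$.
\item[\ARw] \emph{Replacement of marks at cost $w$.} There is a set $\Ecal_0$ with $\Pcal(\Ecal_0)>0$ such that $D$ is finite on $\Ecal_0^2$, and
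\[
\varphi(\bar x;a,b)\le w(a)\,\varphi(\bar x;a_0,b)\qquad\text{for all }\bar x\in\Rd,\ a,b\in\Ecal,\ a_0\in\Ecal_0 .
\]
\end{description}

Assumption \AU{} holds if the functions $D(a,\cdot)$ are uniformly integrable, for instance if $\norm D_{p,\infty}<\infty$ for some $p>1$. Every kernel with $\norm D_{2,2}<\infty$ satisfies \AUw{} with $k=1$ and $w(a)=1+\norm{D(a,\cdot)}_2$. This follows from Cauchy--Schwarz, because $\{b\colon D(a,b)>Lw(a)\}$ has measure at most $L^{-2}$. Finally, \ARw{} gives $D(a,b)\le Cw(a)w(b)$, which implies \AUw.

\paragraph{Triangle Conditions.} Both include the requirement $0<\lambda_c<\infty$. Write $\tau_c=\tau_{\lambda_c}$.
\begin{description}
\item[\ATw] \emph{The weighted triangle is finite on average:}
\[
\int w(a)w(u)\,\tau_c(o_a,u)\tau_c(u,v)\tau_c(v,o_a)\,\nu^{\otimes2}(\dd u,\dd v)\,\Pcal(\dd a)<\infty .
\]
\item[\ATinf] \emph{The bubble and the triangle are bounded:}
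\[
\nabla:=\esssup_a\Big(\lambda_c\int\tau_c(o_a,u)^2\nu(\dd u)+\lambda_c^2\int\tau_c(o_a,u)\tau_c(u,v)\tau_c(v,o_a)\,\nu^{\otimes2}(\dd u,\dd v)\Big)<\infty .
\]
\end{description}
The case $w\equiv1$, denoted \ATone, follows from $\triangle_{\lambda_c}<\infty$ (Lemma~\ref{lem:diagonal}).

Our first theorem needs no triangle condition.

\begin{theorem}[Sharpness and Mean-Field Bounds]\label{thm:bounds}
Suppose either that \AU{} holds and $w\equiv1$, or that \ARw{} holds. Then $\lambda_T^{(p)}=\lambda_c>0$ whenever $\norm w_p<\infty$. If $\lambda_c<\infty$, then
\[
\norm{\chi_\lambda}_1\ge c(\lambda_c-\lambda)^{-1}\quad(\lambda<\lambda_c),\qquad
\norm{w^2\theta_\lambda}_1\ge c(\lambda-\lambda_c)_+\quad(\lambda\le2\lambda_c).
\]
If also $\norm w_3<\infty$, the factor $w^2$ may be omitted.
\end{theorem}

The next theorem is our main one. It contains the three results on mean-field behaviour in \cite{CD}.

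\begin{theorem}[Mean-Field Behaviour]\label{thm:main}
If \AU{} and \ATone{} hold, then $\gamma=1$, $\beta=1$ and $\delta=2$ in $L^p$ for all $p\in[1,\infty]$, with constants independent of $p$. If \textup{(D.2)} also holds, then $\pi_n(a)\ge cn^{-1/2}$ for almost every $a$.
\end{theorem}

The last assertion needs some irreducibility, since a mark could otherwise have no edges. The following version allows the expected degree to be unbounded.

\begin{theorem}[Mean-Field Behaviour with Unbounded Degrees]\label{thm:weighted}
Suppose that \AUw{} and \ATw{} hold, and let $\norm w_p<\infty$. Then $\lambda^{(p)}_T=\lambda_c$, $\gamma=1$ in $L^p$, and the upper bounds in \eqref{beta} and \eqref{delta} hold. If $\norm w_3<\infty$, then $\delta=2$ in $L^p$. If $\norm w_3<\infty$ and \ARw{} holds, then $\beta=1$ in $L^p$.
\end{theorem}

For sharpness and the upper bounds, the assumptions on the edges can be dropped altogether.

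\begin{theorem}[Mean-Field Upper Bounds for Arbitrary Kernels]\label{thm:free}
Every MRCM that satisfies \ATinf{} has $\lambda_T^{(2)}=\lambda_c$ and obeys the upper bounds in \eqref{gamma}--\eqref{delta} with $p=2$. Moreover, the operator norm of $\Top_\lambda$ on $L^2(\Pcal)$ satisfies
\begin{equation}\label{opnorm}
\frac{\lambda_c}{\lambda_c-\lambda}\le1+\lambda\norm{\Top_\lambda}_{\rm op}\le4(1+400\nabla^3)\frac{\lambda_c}{\lambda_c-\lambda}\qquad(\lambda<\lambda_c).
\end{equation}
\end{theorem}

One might hope that Theorem~\ref{thm:bounds} extends to all models with $\lambda_T>0$, or at least to those of bounded expected degree. It does not.

\begin{theorem}[Failure of Sharpness]\label{thm:counter}
Let $d\ge1$ and $\Lambda>1$. For each of the two properties below there is an MRCM with that property which satisfies \textup{(D.2)}, has $0<\lambda_T\le1$ and $\lambda_c\ge\Lambda$, and has $\lambda_c<\infty$ if $d\ge2$:
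\[
\textup{(a)}\ \ \norm D_{1,\infty}<\infty;\qquad\qquad\textup{(b)}\ \ \norm D_{p,p}<\infty\text{ for every }p<\infty .
\]
\end{theorem}

\begin{corollary}[Norms that Force Sharpness]\label{cor:norms}
Let $d\ge1$ and $p,q\in[1,\infty]$. All MRCMs on $\Rd$ with $\norm D_{p,q}<\infty$ have a sharp transition if and only if either $p=\infty$, or $p>1$ and $q=\infty$.
\end{corollary}

\begin{proof}
In these two cases the functions $D(a,\cdot)$ are uniformly integrable, so Theorem~\ref{thm:bounds} applies. (For $p=\infty$, symmetry bounds them by the integrable function $b\mapsto\norm{D(b,\cdot)}_\infty$.) Theorem~\ref{thm:counter}(a) covers $p=1$, and Theorem~\ref{thm:counter}(b) covers $p,q<\infty$.
\end{proof}

\paragraph{Discussion.}
The discussion in \cite{CD} explains why the classical passages from a small to a finite triangle \cite{BA,Koz} are hard to carry out with marks. It also notes, as does \cite{Dic}, that $\triangle_\lambda$ is ill suited to unbounded kernels. Theorems~\ref{thm:main}--\ref{thm:free} address these two points. Small triangles are established in high dimensions in \cite{HHLM,DH}.

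On sharpness, the closest work is that of Chebunin and Last \cite{CL}, who had already removed (D.2). They prove sharpness and mean-field bounds when $\norm D_{2,\infty}<\infty$, and they pose the problem of weakening this condition. The first half of Theorem~\ref{thm:bounds} is a modest step further, and Corollary~\ref{cor:norms} shows that nothing more is possible in terms of these norms. For unbounded expected degrees, sharpness was known for Boolean models whose radii have a finite moment of order $5d-3$ \cite{DRT}. Caicedo and Kolesnikov \cite{CK} proved it for models in which each pair of marks has finite range, under a geometric replacement rule and exponential moments of every order. The second half of Theorem~\ref{thm:bounds} covers long-range models outside both classes, and asks only for a second moment.

Several ideas in the proofs are borrowed. Lemma~\ref{lem:comparison} is a mark-dependent continuum form of Vanneuville's stochastic comparison \cite{Van}, which Higgs \cite{Hig} applied to unmarked models. Lemma~\ref{lem:exchange} compares pivotal probabilities in the spirit of \cite{AG,DRT,CK}. The last-exit inequality in Section~\ref{sec:upper}, and the diagrams that follow it, come from Hutchcroft's work on transitive graphs \cite{Hut}. What we add there are two truncations that take the place of transitivity. Lemma~\ref{lem:jensen} belongs to the change-of-measure arguments of \cite{New,DM,Hut}. The model in Theorem~\ref{thm:counter}(a) imitates the canopy tree, a unimodular graph on which sharpness fails \cite{BPT}.

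Some questions remain. We do not verify a triangle condition for any new model. We do not know whether \ARw{} is needed for $\beta=1$ in Theorem~\ref{thm:weighted}, and we do not prove that the third moment there is necessary.

\subsection{Examples}

\paragraph{Scale-Free Percolation and Soft Boolean Models.}
Let $\Ecal=[1,\infty)$ and $\alpha>d$. Scale-free percolation \cite{DW} has $\varphi(\bar x;a,b)=1-\exp(-ab|\bar x|^{-\alpha})$. It satisfies \ARw{} with $\Ecal_0=\Ecal$ and $w(a)=a$ whenever the marks have a finite second moment, and its transition is then sharp. A finite third moment and \ATw{} give all three exponents. The same holds for $\varphi(\bar x;a,b)=\min\{1,((a+b)/|\bar x|)^\alpha\}$, with the moment conditions imposed on $w(a)=a^\alpha$.

\paragraph{Min-Reach and Boolean Disc Models.}
If $\varphi(\bar x;a,b)=0$ for $|\bar x|>\min\{R(a),R(b)\}$, then $D(a,b)\le CR(b)^d$. So a moment of order $d$ for $R$ gives \AU, where \cite{CL} uses order $2d$. If $\varphi(\bar x;a,b)=\Id\{|\bar x|<a+b\}$ and the radii have a finite moment of order $2d$, then \AUw{} holds with $w(a)=1+a^d$.

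\paragraph{Independent Layers.}
The lower bounds in \eqref{gamma}--\eqref{delta} cannot be added to Theorem~\ref{thm:free}. Take an unmarked model $\psi$ with critical intensity $1$ and finite critical bubble and triangle \cite{HHLM}. Give the mark $k\ge1$ probability $2^{-k}$, and join only equal marks, using $\psi(\bar x/r_k)$ with $2^{-k}r_k^d=k/(k+1)$. Layer $k$ is a rescaled copy of the unmarked model at intensity $\lambda k/(k+1)$. Hence $\lambda_c=1$ and \ATinf{} holds. But $\chi_1(k)\le C(k+1)$ by Theorem~\ref{thm:main}, and $\theta_{1+\eps}(k)=0$ for $k<1/\eps$. So all three lower bounds fail for every $p<\infty$.

\subsection{Overview of the Paper}

Section~\ref{sec:susc} bounds the susceptibility, and Section~\ref{sec:mag} bounds the magnetization. Section~\ref{sec:perc} proves Theorem~\ref{thm:bounds} and the upper bounds on $\theta_\lambda$. Section~\ref{sec:tail} treats the cluster tail and completes Theorems~\ref{thm:main}--\ref{thm:free}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter}. There is one forward reference: Section~\ref{sec:upper} uses Theorem~\ref{thm:bounds}, whose proof does not depend on that subsection.

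\subsection{Preliminaries}

The tools below are valid for intensities that depend on the point. For a countable set $A\subset\X$, the probability that an added point $y$ has a neighbour in $A$ is
\[
\varphi_A(y)=1-\prod_{x\in A}(1-\varphi(x,y)).
\]
In particular $\tau_\lambda(x,y)=\E_\lambda\varphi_{\C(x)}(y)$. We put $v(A)=\int\varphi_A\,\dd\nu$.

\paragraph{Mecke's Formula.}
The expectation of a sum over $m$ distinct vertices is an integral against $\mu^{\otimes m}$, where $\mu=\lambda\nu$, with these vertices added to the graph \cite[Chapter 4]{LP}. Let $\sigma(x,\dd z)=\delta_x(\dd z)+\tau_\lambda(x,z)\mu(\dd z)$. For $f\ge0$ on $\Ecal$ this gives
\[
\Sop_\lambda f(a):=\E_\lambda\sum_{z\in\C(o_a)}f(z)=\int f(z)\,\sigma(o_a,\dd z)=f(a)+\lambda\Top_\lambda f(a).
\]
Thus $\chi_\lambda=\Sop_\lambda1$. For translation invariant $F\ge0$, a change of variables shows
\begin{equation}\label{transport}
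\iint F(o_a,y)\,\nu(\dd y)\Pcal(\dd a)=\iint F(x,o_b)\,\nu(\dd x)\Pcal(\dd b).
\end{equation}
In particular $\inner f{\Sop_\lambda g}=\inner{\Sop_\lambda f}g$.

\paragraph{BK and FKG Inequalities.}
Fix finitely many added points and some distinct pairs among them. The probability that these pairs are joined by paths with disjoint interiors in $\eta$ is at most the product of the individual connection probabilities. This remains true if the vertices are coloured independently and each path is restricted to prescribed colours, since colours can be included in the marks. Two nonnegative functions of the graph that both increase, or both decrease, under adding vertices and edges are positively correlated. See \cite{HHLM,DH}.

\paragraph{The Law of a Cluster.}
On $\{|\C(x)|=k+1\}$, the other points $x_1,\dots,x_k$ of $A=\C(x)$, listed in random order, have law
\begin{equation}\label{clusterlaw}
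\frac{\lambda^k}{k!}\,\p(\text{the random graph on $A$ is connected})\,\e^{-\lambda v(A)}\,\nu^{\otimes k}(\dd x_1,\dots,\dd x_k);
\end{equation}
see \cite[Section 3.1]{CD}. Given $\C(x)=A$, the rest of the graph is a random connection model of intensity $(1-\varphi_A)\mu$. This is the stopping-set lemma of \cite{HHLM,DH}.

\paragraph{Margulis--Russo Formula.}
Let $\mu_t=(1-t)\mu_0+t\mu_1$ be finite intensity measures, and let $F$ be a bounded function of the graph. Then $\frac{\dd}{\dd t}\E_tF(\xi)=\int\E_t[F(\xi^u)-F(\xi)]\,(\mu_1-\mu_0)(\dd u)$; see \cite[Chapter 19]{LP}.

\medskip
The supremum in $\triangle_\lambda$ ignores the null set $\{x=y\}$, so the next fact requires a short argument.

\begin{lemma}\label{lem:diagonal}
For almost every $x$, $\lambda^2\int\tau_\lambda(x,u)\tau_\lambda(u,v)\tau_\lambda(v,x)\,\nu^{\otimes2}(\dd u,\dd v)\le\triangle_\lambda$.
\end{lemma}

\begin{proof}
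Let $\nu'$ be a probability measure equivalent to $\nu$. The map $x\mapsto\tau_\lambda(x,\cdot)$ is measurable into the separable space $L^1(\nu')$. So for almost every $x$, each neighbourhood of $\tau_\lambda(x,\cdot)$ has a preimage of positive measure. We can therefore choose pairs $(x_n,y_n)$ that obey the bound defining $\triangle_\lambda$, and for which $\tau_\lambda(x_n,\cdot)$ and $\tau_\lambda(y_n,\cdot)$ tend to $\tau_\lambda(x,\cdot)$ almost everywhere. Apply Fatou's lemma.
\end{proof}

\section{Susceptibility Proofs}\label{sec:susc}

\subsection{Comparing Marks}

We bound functions of the mark from above by their averages. Unlike a comparison with the infimum, this requires no irreducibility.

\begin{lemma}\label{lem:marks}
Assume \AUw{} and let $\lambda^*<\infty$. There is a constant $C$ such that the following hold for all $\lambda\le\lambda^*$.
\begin{enumerate}
\item[(i)] If $g\ge0$, $g/w$ is bounded, and $g\le\kappa w+\lambda\Dop g$ for some $\kappa\ge0$, then $g\le C(\kappa+\norm g_1)w$.
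\item[(ii)] $\chi_\lambda\le\Sop_\lambda w\le C\norm{\chi_\lambda}_1w$.
\end{enumerate}
The same constant works for every adjacency function bounded above by $\varphi$.
\end{lemma}

\begin{proof}
(i) Let $G=\norm{g/w}_\infty$, and take $k$ from \AUw. Iterating the hypothesis and using $\Dop w\le Cw$ gives $g\le C\kappa w+(\lambda^*)^k\Dop^kg$. For $L$ large, independently of $g$, Assumption \AUw{} gives
\[
(\lambda^*)^k\Dop^kg\le\big((\lambda^*)^kL\norm g_1+G/2\big)w .
\]
Hence $G\le C\kappa+(\lambda^*)^kL\norm g_1+G/2$.

(ii) Let $0\le f\le w$, and let $g_n(a)$ be the expected sum of $f$ over the vertices within graph distance $n$ of $o_a$. Summing over the neighbours of $o_a$ gives $g_n\le f+\lambda\Dop g_{n-1}\le w+\lambda\Dop g_n$. By induction $g_n/w$ is bounded. Apply (i) and let $n\to\infty$ to get $\Sop_\lambda f\le C(1+\norm{\Sop_\lambda f}_1)w$. Taking $f=1$ gives $\chi_\lambda\le C\norm{\chi_\lambda}_1w$. Now take $f=w$ and use $\norm{\Sop_\lambda w}_1=\inner{\chi_\lambda}w\le C\norm{\chi_\lambda}_1\norm w_2^2$.
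\end{proof}

\subsection{Susceptibility Lower Bound}

Obtain the intensity $\lambda'>\lambda\ge0$ by adding an independent Poisson process, and cut a self-avoiding path at its new interior vertices. Mecke's formula and the BK inequality give
\begin{equation}\label{sprinkle}
\Top_{\lambda'}f\le\sum_{n\ge0}(\lambda'-\lambda)^n\Top_\lambda^{n+1}f\qquad(f\ge0).
\end{equation}

\begin{proposition}\label{prop:lower}
Assume \AUw. Then $\lambda_T^{(p)}=\lambda_T>0$ whenever $\norm w_p<\infty$. If $\lambda_T<\infty$, then $\norm{\chi_\lambda}_1\ge c(\lambda_T-\lambda)^{-1}$ for $\lambda<\lambda_T$.
\end{proposition}

\begin{proof}
The equality follows from Lemma~\ref{lem:marks}(ii). By \eqref{sprinkle}, a bound $\Top_\lambda w\le Bw$ implies $\lambda_T\ge\lambda+1/B$. Since $\Top_0=\Dop$, we get $\lambda_T>0$. For $\lambda_T/2\le\lambda<\lambda_T$, Lemma~\ref{lem:marks}(ii) allows $B=C\norm{\chi_\lambda}_1$, which is the claim. For smaller $\lambda$, use $\chi_\lambda\ge1$.
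\end{proof}

\subsection{Susceptibility Upper Bound}\label{sec:upper}

\begin{proposition}\label{prop:upper}
\textup{(a)} Under \AUw{} and \ATw, $\chi_\lambda\le C(\lambda_c-\lambda)^{-1}w$ for $\lambda<\lambda_c$.

\textup{(b)} Under \ATinf, the bounds \eqref{opnorm} hold.
\end{proposition}

We do not yet know that $\chi_\lambda$ is finite below $\lambda_c$. Until the final proof of this subsection we therefore replace $\varphi$ by $\varphi\Id\{|\bar x|\le n\}$, while $\lambda_c$, $\tau_c$ and $\nabla$ still refer to the original model. The truncated model has a bounded degree kernel and a critical intensity of at least $\lambda_c$. By Theorem~\ref{thm:bounds}, it has $\norm{\chi_\lambda}_\infty<\infty$ for $\lambda<\lambda_c$. No constant below depends on $n$.

Fix $0<\lambda<\lambda_c$ and a bounded $f\ge0$ with $\norm f_2=1$. Write
\[
\tau=\tau_\lambda,\qquad s=\Sop_\lambda f,\qquad X(\lambda)=\inner f{\Sop_\lambda f}\le\norm s_2,
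\]
and let $X'$ be the lower right derivative of $X$. Sample $A=\C(o_a)$, then add a further point $u$, and write $u\sim A$ if $u$ has a neighbour in $A$. Define
\[
N=N(A,u)=\int\tau(u,y)\varphi_A(y)\,\mu(\dd y),\qquad
\Q[Y]=\iint f(a)s(u)\,\E_\lambda[Y\Id\{u\sim A\}]\,\mu(\dd u)\Pcal(\dd a).
\]
The total mass of $\Q$ is $\Q[1]=\inner f{\lambda\Top_\lambda s}=\inner{s-f}s=\norm s_2^2-X$.

\begin{lemma}\label{lem:diffineq}
For every $K\ge0$, we have $(1+K)\lambda X'\ge\norm s_2^2-X-\Q[(N-K)_+]$.
\end{lemma}

\begin{proof}
For a finite set $A$, let $s_A(u)\le s(u)$ be the expected sum of $f$ over the cluster of an added point $u$ at intensity $(1-\varphi_A)\mu$. Raise the intensity from $\lambda$ to $\lambda+t$. Given $\C(o_a)=A$, the new points adjacent to $A$ form a Poisson process of intensity $t\varphi_A\nu$. Keep only the event that there is exactly one of them. By the stopping-set lemma,
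\[
\Sop_{\lambda+t}f(a)-\Sop_\lambda f(a)\ge t\,\E_\lambda\Big[\e^{-tv(A)}\int\varphi_As_A\,\dd\nu\Big].
\]
Since $v(A)<\infty$, monotone convergence gives
\begin{equation}\label{derivative}
\lambda X'\ge\int f(a)\,\E_\lambda\Big[\int\varphi_As_A\,\dd\mu\Big]\Pcal(\dd a).
\end{equation}

Now fix $A$. In a fresh copy of $\xi$, colour each vertex $u$ red with probability $\varphi_A(u)$ and blue otherwise. Suppose $z\in\C(y)$ is not in the cluster of $y$ formed by the blue vertices. A self-avoiding path from $y$ to $z$ then has a last red vertex $u$, possibly $z$ itself. Cutting at $u$ and using Mecke's formula and the BK inequality, we obtain
\[
s(y)\le s_A(y)+\int\tau(y,u)\varphi_A(u)s_A(u)\,\mu(\dd u).
\]
Integrate against $\varphi_A(y)\mu(\dd y)$. This gives
\[
\int\varphi_As\,\dd\mu\le\int(1+N)\varphi_As_A\,\dd\mu
\le(1+K)\int\varphi_As_A\,\dd\mu+\int(N-K)_+\varphi_As\,\dd\mu .
\]
Take $A=\C(o_a)$, average against $f(a)\Pcal(\dd a)$, and use \eqref{derivative}.
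\end{proof}

Our task is thus to find $K$, independent of $\lambda$ and $n$, such that
\begin{equation}\label{goal}
\Q[(N-K)_+]\le\tfrac12\norm s_2^2 .
\end{equation}

\begin{lemma}\label{lem:average}
Under \AUw{} and \ATw, there is such a $K$ for $f=1$.
\end{lemma}

\begin{proof}
Let $B_R$ be the ball of radius $R$ about the origin of $\Rd$, and let $K=\lambda_c|B_R|$. The region $|\bar y-\bar u|\le R$ contributes at most $K$ to $N$. So $(N-K)_+$ is at most the contribution of $|\bar y-\bar u|>R$.

If two added points $u,y$ both have a neighbour in $A=\C(o_a)$, then some $z\in A$ is joined to $o_a$, $u$ and $y$ by disjoint paths, the first of which may be trivial. This gives the tree-graph bound
\[
\E_\lambda[\varphi_A(u)\varphi_A(y)]\le\int\tau(z,u)\tau(z,y)\,\sigma(o_a,\dd z).
\]
By the symmetry of $\Sop_\lambda$, and since $s=\chi_\lambda$,
\[
\Q[(N-K)_+]\le\int\chi_\lambda(b)\chi_\lambda(u)\,\tau(o_b,u)\tau(u,y)\tau(y,o_b)\Id\{|\bar y-\bar u|>R\}\,\mu^{\otimes2}(\dd u,\dd y)\Pcal(\dd b).
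\]
We have $\tau\le\tau_c$, and $\chi_\lambda\le C\norm s_2w$ by Lemma~\ref{lem:marks}(ii). The right side is therefore at most $C\norm s_2^2$ times a tail of the convergent integral in \ATw. Choose $R$ large.
\end{proof}

Under \ATinf{} these tails need not be small uniformly in the mark, so we use a second moment instead. Let $H$ be the operator on $L^2(\X,\mu)$ with kernel $\tau$. It is bounded by Schur's test, and self-adjoint. Put $\tau_u=\tau(u,\cdot)$ and $g_u=H\tau_u$, and note that $g_u(z)=g_z(u)$.

\begin{lemma}\label{lem:diagrams}
Under \ATinf, for almost all $u$ and $z$,
\[
g_u(z)+Hg_u(z)\le\nabla,\qquad\int\tau_ug_u\,\dd\mu\le\nabla,\qquad\int g_u^3\,\dd\mu\le96\nabla^2 .
\]
\end{lemma}

\begin{proof}
Inner products in this proof are those of $L^2(\mu)$. The operator $H$ need not be positive, as \cite{CD} points out. However $I+H$ is positive, for the same reason as in \cite{AN}: for bounded real $F$ with bounded spatial support, Mecke's formula gives
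\[
\inner F{(I+H)F}=\E_\lambda\sum_{\text{clusters }\mathscr K}\Big(\sum_{x\in\mathscr K}F(x)\Big)^2\ge0 .
\]
By \ATinf, $\inner{\tau_u}{(I+H)\tau_u}\le\nabla$. This gives the second bound. The first follows by applying Cauchy--Schwarz to $g_u(z)+Hg_u(z)=\inner{\tau_z}{(I+H)\tau_u}$.

For the third we use Rumin's spectral splitting \cite{Rum}. Let $\varrho_u$ be the spectral measure of $\tau_u$ for $H$. It is supported on $[-1,\infty)$, so
\[
\int|r|\,\varrho_u(\dd r)\le\int(2+r)\,\varrho_u(\dd r)=2\inner{\tau_u}{\tau_u}+\inner{\tau_u}{H\tau_u}\le2\nabla .
\]
For $t>0$, let $\Pi$ be the spectral projection onto $\{|r|>4\nabla/t\}$. Then $\inner{\Pi\tau_u}{\Pi\tau_u}\le t/2$, and so $|H\Pi\tau_u(z)|=|\inner{\Pi\tau_z}{\Pi\tau_u}|\le t/2$. Chebyshev's inequality for $H(I-\Pi)\tau_u$ now gives
\[
\mu(g_u>t)\le\frac4{t^2}\int r^2\Id\{|r|\le4\nabla/t\}\,\varrho_u(\dd r).
\]
Hence $\int g_u^3\,\dd\mu=\int_0^\infty3t^2\mu(g_u>t)\,\dd t\le48\nabla\int|r|\,\varrho_u(\dd r)\le96\nabla^2$.
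\end{proof}

\begin{lemma}\label{lem:second}
Under \ATinf, the bound \eqref{goal} holds for every $f$ with $K=400\nabla^3$.
\end{lemma}

\begin{proof}
On $\{u\sim A\}$, choose measurably a self-avoiding path $o_a=z_0,\dots,z_m$ in $A$ with $z_m$ adjacent to $u$. Extend it to a spanning tree of $A$ and delete the edges of the path. This partitions $A$ into connected sets $A_i\ni z_i$. Put $N_i=N(A_i,u)$, so that $N\le\sum_iN_i$. With $L=4\nabla$, split this sum as $N'+N''$, where $N'$ collects the indices with $s(z_i)\le Ls(u)$.

Given $\xi^{o_a,u}$, the number $\varphi_{A_i}(y)$ is the probability that a further added point $y$ has a neighbour in $A_i$. In that event $z_i$ is joined disjointly to $o_a$, $u$ and $y$. Mecke's formula and the BK inequality give
\[
\E_\lambda[N''\Id\{u\sim A\}]\le\int\Id\{s(z)>Ls(u)\}\,\tau(z,u)g_z(u)\,\sigma(o_a,\dd z).
\]
By the symmetry of $\Sop_\lambda$ and Lemma~\ref{lem:diagrams},
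\begin{equation}\label{first}
\Q[N'']\le\frac1L\int s(b)^2\int\tau_{o_b}g_{o_b}\,\dd\mu\;\Pcal(\dd b)\le\tfrac14\norm s_2^2 .
\end{equation}

For $(N')^2$, add two points $y\sim A_i$ and $y'\sim A_j$ with $i\le j$, and put $z=z_i$. If $i<j$, put $z'=z_j$. Then the five pairs $(o_a,z)$, $(z,y)$, $(z,z')$, $(z',y')$, $(z',u)$ are joined disjointly. If $i=j$, there is $z'\in A_i$, possibly equal to $z$, such that $(o_a,z)$, $(z,u)$, $(z,z')$, $(z',y)$, $(z',y')$ are joined disjointly. Therefore
\[
\E_\lambda[(N')^2\Id\{u\sim A\}]\le\int\Id\{s(z)\le Ls(u)\}\,J(z,u)\,\sigma(o_a,\dd z),
\]
where
\[
J(z,u)=2g_u(z)\int\tau(z,z')g_u(z')\tau_u(z')\,\mu(\dd z')+\tau_u(z)\int g_u(z')^2\,\sigma(z,\dd z').
\]
Integrating over $z$ first and using Lemma~\ref{lem:diagrams},
\[
\int J(z,u)\,\mu(\dd z)=\int\big(2(Hg_u)g_u\tau_u+\tau_ug_u^2+g_u^3\big)\dd\mu\le99\nabla^2 .
\]
The symmetry of $\Sop_\lambda$ and then \eqref{transport} yield
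\begin{equation}\label{secondmoment}
\Q[(N')^2]\le L\iint s(u)^2J(o_b,u)\,\mu(\dd u)\Pcal(\dd b)\le396\nabla^3\norm s_2^2 .
\end{equation}
Since $(N-K)_+\le N''+(N')^2/(4K)$, the bounds \eqref{first} and \eqref{secondmoment} prove \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Lemma~\ref{lem:diffineq} and \eqref{goal} give $(1+K)\lambda X'\ge X^2/2-X$ on $(0,\lambda_c)$. If $X(\lambda)\ge4$, then the increasing negative function $-1/X$ has derivative at least $1/(4(1+K)\lambda_c)$ almost everywhere on $[\lambda,\lambda_c)$. Hence
\[
\inner f{\Sop_\lambda f}\le4(1+K)\frac{\lambda_c}{\lambda_c-\lambda},
\]
and this is trivial if $X(\lambda)<4$. Monotone convergence removes the truncation.

Part (a) follows with $f=1$ from Lemmas~\ref{lem:average} and~\ref{lem:marks}(ii). In (b), the upper bound follows from Lemma~\ref{lem:second} by taking the supremum over $f$, because the kernel of $\Top_\lambda$ is symmetric and nonnegative. By \eqref{sprinkle}, $\Top_{\lambda'}$ is bounded for $\lambda'<\lambda+1/\norm{\Top_\lambda}_{\rm op}$, and then $\lambda'\le\lambda_c$. So $\norm{\Top_\lambda}_{\rm op}\ge1/(\lambda_c-\lambda)$, which is the lower bound.
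\end{proof}

\section{Magnetization}\label{sec:mag}

For $h>0$ define the magnetization
\[
M_{\lambda,h}(a)=1-\E_\lambda\e^{-h|\C(o_a)|}.
\]
If each vertex is independently a \emph{ghost} with probability $1-\e^{-h}$, this is the probability that $\C(o_a)$ contains a ghost. It increases in $\lambda$, and decreases to $\theta_\lambda$ as $h\downarrow0$. A union bound over the neighbours of $o_a$ gives $M_{\lambda,h}\le h+\lambda\Dop M_{\lambda,h}$. Under \AUw, Lemma~\ref{lem:marks}(i) therefore gives, uniformly for bounded $\lambda$,
\begin{equation}\label{Mmarks}
M_{\lambda,h}\le C(h+\norm{M_{\lambda,h}}_1)w .
\end{equation}

\subsection{Thinning by the Magnetization}

\begin{lemma}\label{lem:comparison}
Suppose that every mark has finite expected degree, and write $M=M_{\lambda,h}$. Let $\E^*$ refer to the model with vertex intensity $\lambda(1-M)\nu$. Then for every $a$,
\[
\E^*\e^{h|\C(o_a)|}\le\frac1{1-M(a)}<\infty .
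\]
\end{lemma}

\begin{proof}
Put $\zeta=1-M$. It is positive, because $o_a$ is isolated with positive probability. For measurable $\kappa\colon\X\to[0,1]$ and finite $A\subset\X$, add the points of $A$ to the model of intensity $\kappa\mu$. Let $\C(A)$ be the union of their clusters, and set $Z(\kappa,A)=\E\e^{-h|\C(A)|}$. We have $\C(A\cup\{y\})=\C(A)\cup\C(\{y\})$ and $Z(\kappa,\{y\})\ge\zeta(y)$. So the FKG inequality gives
\begin{equation}\label{Zratio}
\zeta(y)Z(\kappa,A)\le Z(\kappa,A\cup\{y\})\le Z(\kappa,A).
\end{equation}
By the marking theorem, the neighbours of $A$ form a finite Poisson process $B$ of intensity $m=\kappa\varphi_A\mu$. The other vertices form an independent Poisson process of intensity $\kappa'\mu$, where $\kappa'=\kappa(1-\varphi_A)$. Thus
\begin{equation}\label{Zrec}
Z(\kappa,A)=\e^{-h|A|}\,\E Z(\kappa',B).
\end{equation}

Let $B^*$ be a Poisson process of intensity $\zeta m$. The law of $B$ has density
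\[
\rho(B^*)=\e^{-\int(1-\zeta)\dd m}\prod_{y\in B^*}\zeta(y)^{-1}
\]
with respect to that of $B^*$. By \eqref{Zratio}, both $1/Z(\kappa',\cdot)$ and $\rho Z(\kappa',\cdot)$ are increasing. The FKG inequality for $B^*$ gives
\begin{equation}\label{onestep}
\E\Big[\frac1{Z(\kappa',B^*)}\Big]\,\E Z(\kappa',B)\le\E\rho(B^*)=1 .
\end{equation}

Let $W_n(\kappa,A)$ be the expectation of $\e^{hV_n}$ at intensity $\zeta\kappa\mu$, where $V_n$ counts the vertices at graph distance less than $n$ from $A$. We claim that $W_n\le1/Z$. This is clear for $W_0=1$. By induction, \eqref{onestep} and \eqref{Zrec},
\[
W_{n+1}(\kappa,A)=\e^{h|A|}\,\E W_n(\kappa',B^*)\le\frac{\e^{h|A|}}{\E Z(\kappa',B)}=\frac1{Z(\kappa,A)} .
\]
Take $\kappa=1$ and $A=\{o_a\}$, and let $n\to\infty$.
\end{proof}

\subsection{Magnetization Lower Bound}

\begin{lemma}\label{lem:Mlower}
\textup{(i)} If $\norm{\chi_\lambda}_3<\infty$, then $\norm{M_{\lambda,h}}_1\ge h\norm{\chi_\lambda}_1-\frac12h^2\norm{\chi_\lambda}_3^3$.

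\textup{(ii)} If $\lambda>0$, $\norm D_{1,\infty}<\infty$ and \textup{(D.2)} holds, then $M_{\lambda,h}\ge c\norm{M_{\lambda,h}}_1$ with $c$ independent of $h$.
\end{lemma}

\begin{proof}
(i) For $y,y'\in\C(o_a)$, some vertex is joined to $o_a$, $y$ and $y'$ by disjoint, possibly trivial, paths. Hence $\E_\lambda|\C(o_a)|^2\le\Sop_\lambda(\chi_\lambda^2)(a)$. The right side has integral $\inner{\chi_\lambda}{\chi_\lambda^2}$. Now use $1-\e^{-t}\ge t-t^2/2$.

(ii) Write $M=M_{\lambda,h}$. Let $Y$ count the neighbours of $o_a$ whose component in $\xi$ contains a ghost, so that $\E Y=\lambda\Dop M(a)$. If $y$ is connected to a ghost in $\xi^{y,y'}$, then $\C(y)$ or $\C(y')$ contains a ghost. Mecke's formula thus gives $\E Y(Y-1)\le2\lambda\norm D_{1,\infty}\E Y$. By Cauchy--Schwarz, $M(a)\ge\p(Y\ge1)\ge c\,\Dop M(a)$. By (D.2) and symmetry, some $D^{(2k)}$ is bounded away from zero almost everywhere. Iterate $2k$ times.
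\end{proof}

\subsection{Magnetization Upper Bound}

\begin{lemma}\label{lem:jensen}
In every MRCM, $M_{\lambda',h}\le\big(h+\frac{(\lambda'-\lambda)^2}{2\lambda^2}\big)\chi_\lambda$ for $0<\lambda\le\lambda'$.
\end{lemma}

\begin{proof}
We may assume that $\chi=\chi_\lambda(a)$ is finite. Put $t=(\lambda'-\lambda)/\lambda$ and $A=\C(o_a)$. By \eqref{clusterlaw},
\[
1-M_{\lambda',h}(a)=\E_\lambda\exp\big((|A|-1)\log(1+t)-t\lambda v(A)-h|A|\big).
\]
Since $\lambda\E_\lambda v(A)=\chi-1$, Jensen's inequality bounds the right side from below by
\[
\exp\big(-h\chi-(\chi-1)(t-\log(1+t))\big)\ge1-(h+t^2/2)\chi.\qedhere
\]
\end{proof}

\section{Percolation Proofs}\label{sec:perc}

\subsection{Percolation Lower Bound}

When degrees are unbounded, thinning by the magnetization removes almost all vertices of very high degree, however small $h$ is. Under \ARw{} this is no worse than a small uniform decrease of the intensity.

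\begin{lemma}\label{lem:exchange}
Under \ARw, we have $\lambda\big(1-\norm{w^2M_{\lambda,h}}_1/\Pcal(\Ecal_0)\big)\le\lambda_T$ for all $\lambda,h>0$.
\end{lemma}

\begin{proof}
Call the left side $\lambda'$, assume that it is positive, and write $M=M_{\lambda,h}$. Retain each edge from $(\bar u,b)$ to a set $A$ independently with probability $1/w(b)$. If there is at least one such edge, one survives with probability at least $1/w(b)$. Hence \ARw{} gives
\begin{equation}\label{replace}
\varphi_A((\bar u,b))\le w(b)\,\varphi_A((\bar u,b_0))\qquad(b\in\Ecal,\ b_0\in\Ecal_0).
\end{equation}

For $t\in[0,1]$, consider the intensity $((1-t)\lambda'+t\lambda(1-M))\nu$ restricted to $B_n\times\Ecal$. Add two points $x,y$, with clusters $A_x,A_y$. A further point $u$ is pivotal for their connection with probability
\[
I_t(u)=\E_t\big[\Id\{A_x\ne A_y\}\varphi_{A_x}(u)\varphi_{A_y}(u)\big].
\]
Let $\bar I_t(\bar u)$ be the average of $I_t((\bar u,b_0))$ over $b_0\in\Ecal_0$. By \eqref{replace}, $I_t((\bar u,b))\le w(b)^2\bar I_t(\bar u)$. The Margulis--Russo formula gives
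\begin{align*}
\frac{\dd}{\dd t}\p_t(A_x=A_y)&=\int_{B_n\times\Ecal}\big(\lambda-\lambda'-\lambda M(u)\big)I_t(u)\,\nu(\dd u)\\
&\ge\big((\lambda-\lambda')\Pcal(\Ecal_0)-\lambda\norm{w^2M}_1\big)\int_{B_n}\bar I_t(\bar u)\,\dd\bar u=0 .
\end{align*}
Letting $n\to\infty$ shows that $\tau_{\lambda'}\le\tau^*$, where $\tau^*$ is the two-point function at intensity $\lambda(1-M)\nu$.

Fix $a\in\Ecal_0$ and put $T(b)=\int\tau^*(o_a,(\bar y,b))\,\dd\bar y$. By Lemma~\ref{lem:comparison}, $(1-M)T$ is integrable and $M<1$. So $T(b_0)<\infty$ for some $b_0\in\Ecal_0$. By \eqref{replace}, $T\le T(b_0)w$, whence $\chi_{\lambda'}(a)<\infty$. Applying \eqref{replace} at the root gives $\chi_{\lambda'}\le\chi_{\lambda'}(a)w$. Thus $\lambda'\le\lambda_T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}]
Assumption \AUw{} holds in both cases, so Proposition~\ref{prop:lower} applies. We may assume $\lambda_T<\infty$. Let $\lambda_T<\lambda\le2\lambda_T$.

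Under \AU, discard a null set of marks so that the expected degrees are bounded. Then $\norm{M_{\lambda,h}}_\infty<1$. By Lemma~\ref{lem:comparison} and monotonicity, the susceptibility is bounded at the constant intensity $\lambda(1-\norm{M_{\lambda,h}}_\infty)$. With \eqref{Mmarks}, this gives
\[
1-\lambda_T/\lambda\le\norm{M_{\lambda,h}}_\infty\le C(h+\norm{M_{\lambda,h}}_1).
\]
Under \ARw, Lemma~\ref{lem:exchange} gives $1-\lambda_T/\lambda\le\norm{w^2M_{\lambda,h}}_1/\Pcal(\Ecal_0)$.

In either case, dominated convergence as $h\downarrow0$ yields $\norm{w^2\theta_\lambda}_1\ge c(\lambda-\lambda_T)$. In particular $\lambda_c=\lambda_T$. Finally, \eqref{Mmarks} gives $\theta_\lambda\le C\norm{\theta_\lambda}_1w$, so that $\norm{w^2\theta_\lambda}_1\le C\norm w_3^3\norm{\theta_\lambda}_1$.
\end{proof}

\subsection{Percolation Upper Bound}

\begin{proposition}\label{prop:Mupper}
Let $\eps>0$. Under \AUw{} and \ATw{} we have $M_{\lambda_c+\eps,\eps^2}\le C\eps w$. Under \ATinf{} we have $\norm{M_{\lambda_c+\eps,\eps^2}}_2\le C\eps$. The same bounds hold for $\theta_{\lambda_c+\eps}$, and $\theta_{\lambda_c}=0$.
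\end{proposition}

\begin{proof}
The bounds are trivial for $\eps>\lambda_c/2$. Otherwise Lemma~\ref{lem:jensen} gives $M_{\lambda_c+\eps,\eps^2}\le C\eps^2\chi_{\lambda_c-\eps}$. Apply Proposition~\ref{prop:upper}, noting that $\norm{\chi_\lambda}_2\le1+\lambda\norm{\Top_\lambda}_{\rm op}$. The last assertion follows from $\theta_{\lambda_c}\le\theta_{\lambda_c+\eps}\le M_{\lambda_c+\eps,\eps^2}$.
\end{proof}

\section{Cluster Tail Proof}\label{sec:tail}

The cluster tail and the magnetization are related by the elementary inequalities
\begin{equation}\label{tauber}
(1-\e^{-1})\pi_n\le M_{\lambda_c,1/n},\qquad M_{\lambda_c,h}\le\pi_n+h\sum_{j=1}^n\pi_j .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Proposition~\ref{prop:upper}(a) gives $\lambda_T^{(p)}=\lambda_c$ and the upper bound in \eqref{gamma}. Proposition~\ref{prop:lower} gives the lower bound. Proposition~\ref{prop:Mupper} gives the upper bound in \eqref{beta}, and with \eqref{tauber} it gives $\pi_n\le Cn^{-1/2}w$.

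Now let $\norm w_3<\infty$. Apply Lemma~\ref{lem:Mlower}(i) at $\lambda=\lambda_c-R\sqrt h$, and use \eqref{gamma} with $p=1$ and $p=3$. For a large fixed $R$ and all small $h$,
\begin{equation}\label{sqrt}
\norm{M_{\lambda_c,h}}_1\ge\Big(\frac cR-\frac C{R^3}\Big)\sqrt h\ge c'\sqrt h .
\end{equation}
By \eqref{tauber} and the upper bound on $\pi_j$,
\begin{equation}\label{taillower}
\pi_n\ge M_{\lambda_c,\eps/n}-C\eps n^{-1/2}w .
\end{equation}
So $\norm{\pi_n}_1\ge(c'\sqrt\eps-C\eps)n^{-1/2}$ for small $\eps$, and fixing $\eps$ proves $\delta=2$. Under \ARw, the lower bound in \eqref{beta} is Theorem~\ref{thm:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorems~\ref{thm:bounds} and~\ref{thm:weighted} with $w\equiv1$. They give the lower bounds for $p=1$ and the upper bounds for $p=\infty$. Under (D.2), Lemma~\ref{lem:Mlower}(ii) turns \eqref{sqrt} into a pointwise bound, and \eqref{taillower} gives the last assertion.
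\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Combine Propositions~\ref{prop:upper}(b) and~\ref{prop:Mupper} with the first inequality in \eqref{tauber}.
\end{proof}

\section{Counterexample Proofs}\label{sec:counter}

Both models have $\Ecal=\{0,1,2,\dots\}$, and we write $p_k=\Pcal(\{k\})$. Long edges will be rare enough to prevent percolation, while a hierarchy of rare vertices gathers very large clusters. The first lemma is a version of Gou\'er\'e's multiscale argument \cite{Gou}; see also \cite{JJL}.

\begin{lemma}\label{lem:longedges}
Let $E_r$ be the event that some edge of length greater than $r$ has an endpoint in $B_{30r}$. There is $\eps_d>0$, depending only on $d$, such that $\sup_{r>0}\p_\lambda(E_r)\le\eps_d$ implies $\theta_\lambda=0$.
\end{lemma}

\begin{proof}
Let $G_r(c)$ be the event that a path with vertices in $c+B_{3r}$ joins $c+B_r$ to the complement of $c+B_{2r}$. Let $g(r)$ be its probability. Cover $B_{30r}$ by $n_d$ balls of radius $r$, and set $\eps_d=1/(4n_d^2)$.

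On $G_{10r}(0)\setminus E_r$ there is a path in $B_{30r}$ with steps of length at most $r$ and with ends at least $10r$ apart. So $G_r(c)$ and $G_r(c')$ occur for two centres of the cover with $|c-c'|\ge8r$. These events are independent, and hence
\[
g(10r)\le n_d^2g(r)^2+\eps_d .
\]
As $g(r)\le\lambda|B_r|\le2\eps_d$ for all small $r$, induction gives $g(r)\le2\eps_d$ for all $r$.

If an infinite cluster meets $B_r$, then $G_r(0)\cup E_r$ occurs. So an infinite cluster exists with probability at most $3\eps_d<1$. By ergodicity under translations this probability is zero, and Mecke's formula gives $\theta_\lambda=0$.
\end{proof}

To bound the susceptibility at $\lambda=1$, we let some vertices of mark $k$ choose a \emph{parent} of mark $k+1$ in their own cluster, by a translation covariant rule. A vertex $v$ of mark $0$ has the \emph{family} $F(v)=\{v\}$. The family of any other vertex is the union of the families of its children. The families of vertices of mark $k$ are then disjoint, and each lies within one cluster. Let $m_k$ be the intensity of their union. By \eqref{transport} and Cauchy--Schwarz, $m_k=p_k\E_1|F(o_k)|$ and
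\begin{equation}\label{families}
\norm{\chi_1}_1\ge p_k\E_1|F(o_k)|^2\ge m_k^2/p_k\qquad\text{for every }k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\eps\in(0,1)$ be small, depending on $d$ and $\Lambda$.

\medskip\noindent\emph{Model (a).}
Put $\rho=\eps^2/8$ and $p_k=(1-\rho)\rho^k$. For $k\ge1$ define $r_k$ by $p_k|B_{r_k}|=\eps$. Join vertices of marks $k-1$ and $k$ whenever their distance is at most $r_k$, and draw no other edges. Then $\norm D_{1,\infty}\le\eps+\eps/\rho$.

Each vertex of mark $k$ takes its nearest neighbour of mark $k+1$, if there is one, as its parent. Given the vertices of marks at most $k$, it has a parent with probability $1-\e^{-\eps}\ge\eps/2$. So $m_k\ge p_0(\eps/2)^k$ and $m_k^2/p_k\ge p_02^k$. By \eqref{families}, $\norm{\chi_1}_1=\infty$.

Given $r>0$, let $k\ge1$ be minimal with $r_k>r$. An edge witnessing $E_r$ joins marks $j-1$ and $j$ for some $j\ge k$. If $j=k$, there is a vertex of mark $k$ in $B_{31r_k}$. For $j>k$ we bound the expected number of such edges. This gives
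\[
\p_\Lambda(E_r)\le31^d\Lambda\eps+\sum_{j>k}2\Lambda^2\eps\,p_{j-1}|B_{30r_k}|\le31^d\Lambda\eps+4\cdot30^d\Lambda^2\eps^2 .
\]

\medskip\noindent\emph{Model (b).}
Put $p_k=4^{-dk^3}$ for $k\ge1$, so that the remaining mass $p_0$ is at least $1/2$. For $k\ge1$ put $t_k=\eps2^{-k}$ and define $r_k$ by $p_k|B_{r_k}|=t_k$. With $r_0=0$ we have $r_k\le r_{k+1}/2$ for all $k\ge0$. Set
\[
u_k=\frac12\prod_{j=1}^k\big(2^{-d-3}t_j\big),\qquad q_{k+1}=\min\{1,2p_k/u_k\}\qquad(k\ge0).
\]
The only edges join mark $0$ to marks $k\ge1$, with $\varphi(\bar x;0,k)=q_k\Id\{|\bar x|\le r_k\}$. Since $\log(1/u_k)=O(k^2)$,
\[
D(0,k)=\frac{q_kt_k}{p_k}\le\frac{2p_{k-1}}{u_{k-1}p_k}=\e^{O(k^2)} .
\]
So $\norm D_{p,p}^p=2p_0\sum_{k\ge1}p_kD(0,k)^p$ is finite for every $p<\infty$. The event $E_r$ requires a vertex of some mark $k\ge1$ in $B_{31r_k}$, and so $\p_\Lambda(E_r)\le31^d\Lambda\eps$.

Let $v$ have mark $k$. Its candidates are the vertices of mark $k+1$ that lie within distance $r_{k+1}/2$ of $v$ and have a neighbour in $F(v)$. The nearest candidate, if there is one, is its parent. By induction, $F(v)$ lies within distance $r_k$ of $v$, and hence within distance $r_{k+1}$ of every possible candidate. Given the graph on the marks at most $k$, the number of candidates is therefore Poisson with mean
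\[
2^{-d}t_{k+1}\big(1-(1-q_{k+1})^{|F(v)|}\big).
\]
If $|F(v)|\ge u_k/(2p_k)$, the last factor is at least $1/2$, so $v$ has a parent with probability at least $2^{-d-2}t_{k+1}$. The union of the smaller families has intensity at most $u_k/2$. Thus
\[
m_{k+1}\ge2^{-d-2}t_{k+1}(m_k-u_k/2).
\]
As $m_0=p_0\ge u_0$, induction gives $m_k\ge u_k$. Since $u_k^2/p_k\to\infty$, \eqref{families} gives $\norm{\chi_1}_1=\infty$.

\medskip\noindent\emph{Conclusion.}
In either model, also join all pairs at distance at most $r_*$, where $\Lambda|B_{30r_*}|=\eps$. This raises $D$ by at most a constant and makes $D\ge|B_{r_*}|$, so (D.2) holds. It cannot decrease the susceptibility, so $\lambda_T\le1$. It raises $\p_\Lambda(E_r)$ by at most $\eps$, since a new edge can witness $E_r$ only if $B_{30r_*}$ contains a vertex. For small $\eps$, Lemma~\ref{lem:longedges} now gives $\lambda_c\ge\Lambda$.

The graph contains a Boolean model with a fixed radius, so $\lambda_c<\infty$ when $d\ge2$. Finally, $\Dop$ is bounded on $L^2(\Pcal)$, by Schur's test in (a) and by $\norm D_{2,2}<\infty$ in (b). So \eqref{sprinkle} with $\lambda=0$ gives $\lambda_T>0$.
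\end{proof}

\begin{thebibliography}{HHLM}\small
\bibitem[AB]{AB} M.~Aizenman and D.~J.~Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987).
\bibitem[AG]{AG} M.~Aizenman and G.~Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. \emph{J. Stat. Phys.} 63 (1991).
\bibitem[AN]{AN} M.~Aizenman and C.~M.~Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36 (1984).
\bibitem[BA]{BA} D.~J.~Barsky and M.~Aizenman. Percolation critical exponents under the triangle condition. \emph{Ann. Probab.} 19 (1991).
\bibitem[BPT]{BPT} D.~Beringer, G.~Pete and \'A.~Tim\'ar. On percolation critical probabilities and unimodular random graphs. \emph{Electron. J. Probab.} 22 (2017).
\bibitem[CD]{CD} A.~Caicedo and M.~Dickson. Critical exponents for marked random connection models. arXiv:2305.07398.
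\bibitem[CK]{CK} A.~Caicedo and L.~Kolesnikov. Sharpness of the percolation phase transition for weighted random connection models. arXiv:2512.21742.
\bibitem[CL]{CL} M.~Chebunin and G.~Last. On strong sharp phase transition in the random connection model. arXiv:2512.00213.
\bibitem[DH]{DH} M.~Dickson and M.~Heydenreich. The triangle condition for the marked random connection model. arXiv:2210.07727.
\bibitem[Dic]{Dic} M.~Dickson. Non-uniqueness phase in hyperbolic marked random connection models using the spherical transform. arXiv:2412.12854.
\bibitem[DM]{DM} V.~Dewan and S.~Muirhead. Upper bounds on the one-arm exponent for dependent percolation models. \emph{Probab. Theory Related Fields} 185 (2023).
\bibitem[DRT]{DRT} H.~Duminil-Copin, A.~Raoufi and V.~Tassion. Subcritical phase of $d$-dimensional Poisson--Boolean percolation and its vacant set. \emph{Ann. H. Lebesgue} 3 (2020).
\bibitem[DW]{DW} P.~Deprez and M.~V.~W\"uthrich. Scale-free percolation in continuum space. arXiv:1312.1948.
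\bibitem[Gou]{Gou} J.-B.~Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008).
\bibitem[HHLM]{HHLM} M.~Heydenreich, R.~van der Hofstad, G.~Last and K.~Matzke. Lace expansion and mean-field behavior for the random connection model. arXiv:1908.11356.
\bibitem[Hig]{Hig} F.~Higgs. Exponential decay for the random connection model using asymptotic transitivity. arXiv:2509.02310.
\bibitem[Hut]{Hut} T.~Hutchcroft. On the derivation of mean-field percolation critical exponents from the triangle condition. arXiv:2106.06400.
\bibitem[JJL]{JJL} E.~Jacob, B.~Jahnel and L.~L\"uchtrath. Subcritical annulus crossing in spatial random graphs. arXiv:2411.10333.
\bibitem[Koz]{Koz} G.~Kozma. The triangle and the open triangle. arXiv:0907.1959.
\bibitem[LP]{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process.} Cambridge University Press, 2017.
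\bibitem[Men]{Men} M.~V.~Menshikov. Coincidence of critical points in percolation problems. \emph{Soviet Math. Dokl.} 33 (1986).
\bibitem[New]{New} C.~M.~Newman. Some critical exponent inequalities for percolation. \emph{J. Stat. Phys.} 45 (1986).
\bibitem[Rum]{Rum} M.~Rumin. Balanced distribution-energy inequalities and related entropy bounds. \emph{Duke Math. J.} 160 (2011).
\bibitem[Van]{Van} H.~Vanneuville. Exponential decay of the volume for Bernoulli percolation via stochastic comparison. arXiv:2304.12110.
\end{thebibliography}

\end{document}
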